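# Can Certainty Equivalence Control Stop Learning Without Exploration?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A certainty equivalence controller for the linear system $x_{t+1}=Ax_t+Bu_t+w_{t+1}$ with quadratic cost fits $(A,B)$ by least squares and applies the feedback that would be optimal if the fit were exact. The known guarantees rely on an exploration device, such as noise added to the input, and on safeguards against estimates that cannot be stabilised. This article studies the controller with neither, the gain being recomputed whenever the amount of data has doubled. For Gaussian noise and Lebesgue almost every $(A,B)$, the controller is shown to stabilise the system almost surely. If the state dimension is at least two and the initial estimate of $B$ has full column rank, then the estimates are also strongly consistent and the regret is almost surely at most $T^{1/2+o(1)}$. This is the exponent attained by optimally tuned exploration. The rank condition cannot be dropped.

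## 1. Introduction

The basic model of learning while controlling is the system
$$x_{t+1}=Ax_t+Bu_t+w_{t+1},\tag{1}$$
with unknown matrices $A$ and $B$ and cost $x_t^\top Qx_t+u_t^\top Ru_t$ per step. Its simplest adaptive controller repeats the following for $k=0,1,2,\dots$

- **(C1)** Fit $(A,B)$ to all data seen so far by regularised least squares.
- **(C2)** Compute the gain $K_k$ that is optimal for the fitted system.
- **(C3)** Apply $u_t=K_kx_t$ for the next $2^k$ steps.

There are two classical objections to such greedy rules.

The first is that data collected under a fixed gain $K$ reveal only $A+BK$. Many wrong models are therefore self-confirming, and their gains are typically suboptimal [19]. Convergence to a wrong model does occur for finite parameter sets [11] and for gradient estimators [4]. The remedies in use are cost-biased or optimistic estimates [2, 5], posterior sampling [10] and input noise [8, 16, 17, 20]. The best of them have regret of order $\sqrt T$ up to logarithms, and the exponent $1/2$ is optimal in the local minimax sense [20]. Greedy play after a warm-up is known to suffice when one of the two matrices is given [7].

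The second objection is that the estimates may approach a pair that cannot be stabilised, where the gain blows up. Kumar [12] obtained stability of plain least squares schemes for almost every minimum phase system. For general systems, the estimates are modified or constrained; see for example [5, 9].

To the best of our knowledge, it has been open whether (C1)–(C3) stabilises the system and learns the optimal gain when both matrices are unknown. This article answers both questions affirmatively for almost every system, the second under a rank condition. No stabilising gain, parameter bound, projection or exploration is supplied to the controller.

The approach comes from Vihola's analysis of the Adaptive Metropolis algorithm [22]. There, a covariance matrix built from the history of a process had been kept non-degenerate by adding $\epsilon I$. Vihola showed, for a flat target and in dimension one, that the addition is not needed. While the scale is too small the process follows a simple self-driven recursion, and an anti-concentration inequality forces that recursion to grow multiplicatively.

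Here the matrix is the information matrix of least squares, and input noise plays the part of $\epsilon I$. The self-driven recursion is, informally, the following. Suppose the estimate of $B$ has variance $p$ in some direction. Changing the gain by $\kappa$ for $T$ steps moves the estimate by about $\sqrt T\,p\,\kappa$, and this changes the next gain by a comparable amount. Fluctuations of the gain are thus amplified until $p$ has fallen to about $T^{-1/2}$.

The proofs also use the Bayesian embedding of Sternby [21] and Kumar [12]. The sensitivity of the gain to perturbations preserving $A+BK$ is the quantity behind the lower bound of Simchowitz and Foster [20]; here it yields an upper bound. Related forms of free exploration appear in stochastic approximation, where the information grows logarithmically [13], and in bandits with diverse exogenous contexts [3].

Section 2 defines the controller. Section 3 states and proves the main results, and Section 4 shows that the rank condition is needed.

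## 2. The Controller

Let $x_t\in\mathbb R^n$ and $u_t\in\mathbb R^m$, with $x_0$ deterministic, and let $Q,R\succ0$. The $w_t$ are independent centred Gaussian vectors with a common non-singular covariance. The controller does not use this covariance and commutes with linear changes of the state coordinates, so we take it to be $I$. We write $|\cdot|$ for the Euclidean and operator norms, and $\mathcal F_t=\sigma(x_0,\dots,x_t)$. A matrix is *stable* if its spectral radius is less than one.

Put $\theta=[A\ B]$ and $\varphi_t=(x_t,u_t)$. Given $\hat\theta_0=[\hat A_0\ \hat B_0]$ and $\Lambda_0\succ0$, define
$$\Lambda_t=\Lambda_0+\sum_{s<t}\varphi_s\varphi_s^\top,\qquad \hat\theta_t=\Big(\hat\theta_0\Lambda_0+\sum_{s<t}x_{s+1}\varphi_s^\top\Big)\Lambda_t^{-1}.\tag{2}$$

We recall some standard facts [15]. The stabilisable pairs form an open set. On it, the Riccati solution $\Pi=\Pi(\theta)\succ0$ and the optimal gain $K=\mathcal K(\theta)$ are real analytic, the matrix $F=A+BK$ is stable, and
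$$\Pi=Q+K^\top RK+F^\top\Pi F,\qquad RK=-B^\top\Pi F.\tag{3}$$
Define $G(\theta)=R+B^\top\Pi B$, $H(\theta)=\Pi F$ and
$$\mathcal L(X)=\sum_{j\ge0}(F^\top)^jXF^j,\qquad \mathcal T(X)=\Pi X+\mathcal L(F^\top\Pi X+X^\top\Pi F)F.$$
Differentiate (3) in the direction $[\delta A\ \delta B]$, and write $\delta F=\delta A+\delta B\,K$. The derivatives of $\mathcal K$ and $H$ are then given by
$$G\,\mathrm d\mathcal K=-\delta B^\top H-B^\top\mathcal T(\delta F),\qquad \mathrm dH=\mathcal T(\delta F)+\Pi B\,\mathrm d\mathcal K.\tag{4}$$

Epoch $k$ consists of the $T_k=2^k$ times $t_k\le t<t_{k+1}$, where $t_k=2^k-1$. During it,
$$u_t=K_kx_t,\qquad K_k=\mathcal K(\hat\theta_{t_k}).$$
We write $\Phi_k=\binom{I}{K_k}$ and $F_k=A+BK_k$, so that $\varphi_t=\Phi_kx_t$ and $x_{t+1}=F_kx_t+w_{t+1}$ in epoch $k$.

**Assumption 1.** The initial estimate $\hat\theta_0$ is a controllable pair.

This is assumed throughout. We have $\hat\theta_{t+1}=\hat\theta_t+(x_{t+1}-\hat\theta_t\varphi_t)\varphi_t^\top\Lambda_{t+1}^{-1}$, and the bracket has a density given $\mathcal F_t$. By induction, a polynomial that is non-zero at $\hat\theta_0$ is almost surely non-zero at every $\hat\theta_t$. In particular, all estimates are controllable and the controller is well defined.

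Let $\Pi_*$, $K_*$ and $G_*$ belong to the true system. The regret is
$$\mathrm{Reg}_T=\sum_{t<T}\big(x_t^\top Qx_t+u_t^\top Ru_t-\operatorname{tr}\Pi_*\big).$$
Completing the square with (3) gives the usual identity
$$\begin{aligned}\mathrm{Reg}_T={}&\sum_{t<T}|G_*^{1/2}(u_t-K_*x_t)|^2+x_0^\top\Pi_*x_0-x_T^\top\Pi_*x_T\\&+\sum_{t<T}\big(2w_{t+1}^\top\Pi_*\theta\varphi_t+w_{t+1}^\top\Pi_*w_{t+1}-\operatorname{tr}\Pi_*\big).\end{aligned}\tag{5}$$

## 3. Stability and Learning Without Exploration

### 3.1. Overview of the Results

The first result holds in all dimensions.

**Theorem 2.** *For Lebesgue almost every $\theta$, the following holds almost surely. The estimates $\hat\theta_t$ converge to a stabilisable pair $\hat\theta_\infty$, the gains converge to $K_\infty=\mathcal K(\hat\theta_\infty)$, and $A+BK_\infty$ is stable.*

The second result identifies the limit and gives the rate.

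**Theorem 3.** *Suppose that $n\ge2$ and that $\hat B_0$ has rank $m$. For Lebesgue almost every $\theta$, almost surely,*
$$|\hat\theta_T-\theta|^2=O\big(T^{-1/2}e^{3(\log_2T)^{3/4}}\big),\qquad \mathrm{Reg}_T=O\big(T^{1/2}e^{3(\log_2T)^{3/4}}\big).$$

Theorem 2 is proved in Section 3.2, and Theorem 3 in Section 3.4.

*Remark 4.* The exceptional null set may depend on the costs and the initialisation. Apart from the requirement that $A$ be invertible, it enters only through Theorem 2. The proof of Theorem 3 applies to every system with invertible $A$, on the event that the conclusion of Theorem 2 holds. Null sets in the Bayesian embedding can be non-empty in other settings [18].

*Remark 5.* The bounds are pathwise and have random constants. The state may become very large in early epochs, and no bound on the expected regret is claimed. Theorem 3 does not cover $n=1$, or a gain that is recomputed at every step.

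### 3.2. Stabilisation of Almost Every System

In this subsection $\theta$ is random and independent of the noise. Its rows are independent Gaussian vectors, with the rows of $\hat\theta_0$ as means and with covariance $\Lambda_0^{-1}$. This law is equivalent to Lebesgue measure. By Fubini's theorem, it suffices to prove that the conclusion of Theorem 2 holds almost surely.

By Bayes' formula, given $\mathcal F_t$ the rows of $\theta$ are independent Gaussian vectors with means given by $\hat\theta_t$ and covariance $\Lambda_t^{-1}$. Hence
$$x_{t+1}=\hat\theta_t\varphi_t+s_t\varepsilon_{t+1},\qquad s_t^2=1+\varphi_t^\top\Lambda_t^{-1}\varphi_t,$$
where $\varepsilon_{t+1}$ is standard Gaussian and independent of $\mathcal F_t$.

The martingale $\hat\theta_t$ converges to a limit $\hat\theta_\infty$, and $\Lambda_t^{-1}$ decreases to a limit $\Sigma$. Given $\mathcal F_\infty$, the rows of $\theta-\hat\theta_\infty$ are centred Gaussian with covariance $\Sigma$. From $0\preceq\Sigma\preceq\Lambda_t^{-1}$ we get $\Sigma\Lambda_t\Sigma\preceq\Sigma$. Therefore the range of $\Sigma$, and with it every row of $\theta-\hat\theta_\infty$, lies in the random subspace
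$$U=\Big\{z\in\mathbb R^{n+m}:\sum_t(z^\top\varphi_t)^2<\infty\Big\}.$$

No growth bound on the state is available yet, and the next lemma takes its place. Let
$$S_t=I+\hat\theta_0\Lambda_0\hat\theta_0^\top+\sum_{s=1}^tx_sx_s^\top,$$
and let $\mathbb T$ be the set of times $t$ such that $t$ and $t+1$ lie in the same epoch.

**Lemma 6.** *Let $M_t$ be $\mathcal F_t$-measurable matrices with $n$ columns. On the event that $|M_tx_{t+1}|=o(1+|S_t^{-1/2}x_{t+1}|)$ along $\mathbb T$, almost surely $\liminf_{t\in\mathbb T}|M_t|=0$.*

*Proof.* By (2), the matrix with blocks $S_t$, $\hat\theta_t\Lambda_t$, $\Lambda_t\hat\theta_t^\top$, $\Lambda_t$ is positive semidefinite. Its Schur complement gives $\hat\theta_t\Lambda_t\hat\theta_t^\top\preceq S_t$. Thus
$$|S_t^{-1/2}x_{t+1}|\le s_t(1+|\varepsilon_{t+1}|).$$
Choose $\mathcal F_t$-measurable unit vectors $a,e$ with $a^\top M_t=|M_t|e^\top$ and $a^\top M_t\hat\theta_t\varphi_t\ge0$. The event $\{e^\top\varepsilon_{t+1}\ge1,\ |\varepsilon_{t+1}|\le2\}$ has a fixed positive conditional probability, so it occurs for infinitely many $t\in\mathbb T$. At those times $s_t|M_t|\le|M_tx_{t+1}|=o(s_t)$. ∎

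**Lemma 7.** *Almost surely, $U$ contains no non-zero vector of the form $(a,0)$ with $a\in\mathbb R^n$.*

*Proof.* Let $Z$ be the decreasing limit of $Z_t=S_t^{-1}$. Since $ZS_tZ\preceq Z$, we have $Zx_t\to0$. Similarly, $(Z_t-Z)S_t(Z_t-Z)\preceq Z_t-Z\to0$. So Lemma 6 applies to $M_t=Z_t$ and gives $Z=0$. Hence $\sum_t(a^\top x_t)^2=\infty$ for all $a\ne0$. ∎

By Lemma 7, $U$ projects bijectively onto some set $\mathcal J$ of input coordinates, possibly empty. Fix one of the finitely many sets $\mathcal J$, and let $E_{\mathcal J}$ be the event that this happens. Split $\varphi_t=(\varphi_t',\varphi_t'')$, where $\varphi''_t$ holds the coordinates in $\mathcal J$. On $E_{\mathcal J}$ there is a matrix $L$ with $U=\{(-L^\top v,v):v\in\mathbb R^{\mathcal J}\}$. Thus $\rho_t=\varphi''_t-L\varphi'_t$ is square summable, and
$$\Theta:=\theta\tbinom IL=\hat\theta_\infty\tbinom IL.\tag{6}$$
The next lemma says that this identified part of the system is generic, although $L$ depends on the whole path.

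**Lemma 8.** *For every fixed non-zero polynomial $q$, almost surely on $E_{\mathcal J}$ we have $q(\Theta)\ne0$.*

*Proof.* Partition $\Lambda_t$ into blocks according to the splitting, and put $L_t=\Lambda_t^{21}(\Lambda_t^{11})^{-1}$. On $E_{\mathcal J}$, no non-zero vector $(z',0)$ lies in $U$. By monotonicity and compactness of the sphere, $\lambda_{\min}(\Lambda_t^{11})\to\infty$. Now
$$(L_t-L)(\Lambda_t^{11})^{1/2}=\Big(\Lambda_0^{21}-L\Lambda_0^{11}+\sum_{s<t}\rho_s\varphi_s'^\top\Big)(\Lambda_t^{11})^{-1/2}.$$
Each fixed term on the right tends to zero. The terms with $s\ge s_0$ together have norm at most $(\sum_{s\ge s_0}|\rho_s|^2)^{1/2}$. Therefore
$$(L_t-L)(\Lambda_t^{11})^{1/2}\to0.\tag{7}$$

The matrix $L_t$ is $\mathcal F_t$-measurable, and $\binom I{L_t}^\top\Lambda_t^{-1}\binom I{L_t}=(\Lambda_t^{11})^{-1}$. Hence
$$\theta\tbinom I{L_t}=\hat\theta_t\tbinom I{L_t}+\xi_t(\Lambda_t^{11})^{-1/2},$$
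where $\xi_t$ is a standard Gaussian matrix independent of $\mathcal F_t$. Define the non-zero, $\mathcal F_t$-measurable polynomial
$$q_t(\xi)=q\Big(\hat\theta_t\tbinom I{L_t}+\xi(\Lambda_t^{11})^{-1/2}\Big).$$
By (7), on $E_{\mathcal J}\cap\{q(\Theta)=0\}$ the distance from $\xi_t$ to the zero set of $q_t$ tends to zero. By Theorem 15, the probability that this distance is at most $\epsilon$ is bounded by a quantity $\omega(\epsilon)$ that does not depend on $t$ and vanishes as $\epsilon\to0$. Fatou's lemma finishes the proof. ∎

*Proof of Theorem 2.* We first show that $\hat\theta_\infty=[\hat A\ \hat B]$ is stabilisable on each $E_{\mathcal J}$.

Suppose $|\mathcal J|<m$. By (6), $\Theta=[\hat A+\hat BK'\ \ \hat BJ]$ for some matrices $K'$ and $J$, where $J$ has $m-|\mathcal J|\ge1$ columns. Uncontrollable pairs are the zeros of a non-zero polynomial, so $\Theta$ is controllable by Lemma 8. Then $\hat\theta_\infty$ is controllable too.

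Suppose $|\mathcal J|=m$. Then $\varphi'_t=x_t$ and $\Theta=\hat A+\hat BL$. For $t\in\mathbb T$ in epoch $k$, the matrix $M_t=K_k-L_{t+1}$ is $\mathcal F_t$-measurable, and
$$M_tx_{t+1}=\rho_{t+1}+(L-L_{t+1})x_{t+1}.$$
Since $\Lambda_{t+1}^{11}$ dominates a fixed positive multiple of $S_t$, (7) shows that Lemma 6 applies. Hence $K_k\to L$ along a subsequence. Along it, the stable matrices $\hat\theta_{t_k}\Phi_k$ converge to $\Theta$, so $\Theta$ has spectral radius at most one. Lemma 8 with $q(\Theta)=\det(I-\Theta\otimes\Theta)$ excludes eigenvalues of modulus one. Thus $L$ stabilises $\hat\theta_\infty$.

By continuity of $\mathcal K$, we now have $K_k\to K_\infty=\mathcal K(\hat\theta_\infty)$ and $\Phi_k\to\Phi_\infty$. It remains to prove $(\theta-\hat\theta_\infty)\Phi_\infty=0$, since $\hat\theta_\infty\Phi_\infty$ is stable.

Let $z\in U$, $a_k=\Phi_k^\top z$ and $a=\Phi_\infty^\top z$. Then $a_k^\top x_t\to0$ as $t\to\infty$, where $k$ is the epoch of $t$. Let $c_0,\dots,c_n$ be the coefficients of the characteristic polynomial of $F_k$, with $c_n=1$. If $t,\dots,t+n$ lie in epoch $k$, the Cayley–Hamilton theorem gives
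$$\sum_{i=0}^nc_ix_{t+i}=w_{t+n}+\sum_{i=1}^{n-1}D_iw_{t+i}.$$
The $c_i$ and the matrices $D_i$ are bounded uniformly in $k$. So the inner product of the right side with $a_k$ tends to zero. Almost surely, $(w_{t+1},\dots,w_{t+n})$ visits every non-empty open set for infinitely many such $t$. Taking neighbourhoods of $(0,\dots,0,a)$ gives $a=0$. ∎

### 3.3. Anti-Concentration Over One Epoch

From now on $\theta$ is fixed, and $\Omega_0$ is the event that the conclusion of Theorem 2 holds. Statements are meant almost surely on $\Omega_0$ and for all large $k$. Constants in $O(\cdot)$ may depend on the sample path, but not on the indices.

Write $\theta_k=[A_k\ B_k]=\hat\theta_{t_k}$, $V_k=\Lambda_{t_k}$ and $P_k=V_k^{-1}$. With sums taken over epoch $k$, put
$$X_k=\sum x_tx_t^\top,\qquad N_k=\sum w_{t+1}x_t^\top,$$
$$\Gamma_k=\Phi_k^\top P_k\Phi_k,\qquad \gamma_k=\frac{\det V_{k+1}}{\det V_k}.$$
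Then $V_{k+1}=V_k+\Phi_kX_k\Phi_k^\top$ and $\gamma_k=\det(I+\Gamma_kX_k)$. Let $\Xi_k=\sum_{j\geq 0}F_k^j(F_k^\top)^j$ if $F_k$ is stable, and $\Xi_k=I$ otherwise.

**Lemma 9.** *The following hold.*

*(a) $|x_t|=O(\sqrt{\log t})$ and $X_k=T_k\Xi_k+O(T_k^{0.6})$. In particular, all eigenvalues of $X_k$ are of order $T_k$.*

*(b) $|V_k|=O(T_k)$ and $|(\theta_k-\theta)V_k^{1/2}|=O(\sqrt k)$.*

*(c) If $A$ is invertible, then so is $H(\hat\theta_\infty)$.*

*Proof.* The matrices $F_k$ converge to a stable matrix $F_\infty$, so they are eventually uniform contractions in a common norm. This bounds $x_t$. The martingale strong law gives $N_k=O(T_k^{0.6})$, and also $\sum w_{t+1}w_{t+1}^\top=T_kI+O(T_k^{0.6})$. Summing $x_{t+1}x_{t+1}^\top$ over the epoch yields
$$X_k-F_kX_kF_k^\top=T_kI+O(T_k^{0.6}),$$
which proves (a).

The first claim of (b) follows from (a). The second follows from Theorem 16, because
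$$(\hat\theta_t-\theta)\Lambda_t=(\hat\theta_0-\theta)\Lambda_0+\sum_{s<t}w_{s+1}\varphi_s^\top.$$

By (a), (b) and $\Phi_kX_k\Phi_k^\top\preceq V_{k+1}$, we have $(\theta_{k+1}-\theta)\Phi_k\to0$. So $F_\infty$ is also the closed-loop matrix of $\hat\theta_\infty=[\hat A\ \hat B]$. Then (3) gives
$$A=F_\infty-BK_\infty=\big(I+BR^{-1}\hat B^\top\Pi(\hat\theta_\infty)\big)F_\infty,$$
and (c) follows. ∎

From (2) and the identity $\Phi_k^\top P_{k+1}=(I+\Gamma_kX_k)^{-1}\Phi_k^\top P_k$, we obtain
$$\theta_{k+1}=\theta_k+T_k^{-1/2}Y_kC_k,\qquad C_k=\Gamma_k^{-1}\Phi_k^\top P_k,\tag{8}$$
where, with $E_k=(\theta-\theta_k)\Phi_k$,
$$Y_k=T_k^{1/2}E_k+T_k^{1/2}(N_k-E_k\Gamma_k^{-1})(\Gamma_k^{-1}+X_k)^{-1}.\tag{9}$$
Note that $C_k\Phi_k=I$. The matrix $C_k$ is known at time $t_k$, so all the new randomness is in the $n\times n$ matrix $Y_k$.

For a polynomial $q$, let $\|q\|$ be the largest absolute value of its coefficients.

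**Lemma 10.** *Fix $d\ge1$. For each $k$, let $\mathcal Q_k$ be an $\mathcal F_{t_k}$-measurable list of at most $k+n+2$ polynomials on $\mathbb R^{n\times n}$ of degree at most $d$. Then*
$$|q(Y_k)|\ge(k\gamma_k)^{-4d}\|q\|\qquad\text{for all }q\in\mathcal Q_k.$$

*Proof.* We drop the index $k$ and first approximate $N$ by an exactly Gaussian matrix.

Let $\bar X=(T+T^{2/3})\Xi$. Let $\tau$ be the first time $t$ in the epoch at which $\sum_{s=t_k}^tx_sx_s^\top\preceq\bar X$ fails, with $\tau=t_{k+1}$ if there is none. Take an auxiliary independent standard Gaussian matrix $\zeta$, and define $\xi$ by
$$\xi\bar X^{1/2}=\sum_{t_k\le t<\tau}w_{t+1}x_t^\top+\zeta\Big(\bar X-\sum_{t_k\le t<\tau}x_tx_t^\top\Big)^{1/2}.$$
The event $\{t<\tau\}$ belongs to $\mathcal F_t$. The right side is therefore a sum of conditionally Gaussian martingale increments whose total row covariance is exactly $\bar X$. Computing its characteristic function by successive conditioning shows that $\xi$ is standard Gaussian and independent of $\mathcal F_{t_k}$.

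For large $k$ we have $|\xi|,|\zeta|\le k$. By Lemma 9(a), also $\tau=t_{k+1}$ and $|\bar X-X|=O(T^{2/3})$. Hence $N=\xi\bar X^{1/2}+O(kT^{1/3})$.

Lemma 9 gives $|\Gamma^{-1}|=O(T)$, $|E\Gamma^{-1/2}|=O(\sqrt k)$ and $T|\Gamma|=O(\gamma)$. Replacing $X$ by $\bar X$ and $N$ by $\xi\bar X^{1/2}$ in (9), we get
$$Y=Y^0+\big(\xi+O(T^{-1/7})\big)M,$$
where
$$Y^0=T^{1/2}E-T^{1/2}E\Gamma^{-1}(\Gamma^{-1}+\bar X)^{-1},\qquad M=T^{1/2}\bar X^{1/2}(\Gamma^{-1}+\bar X)^{-1}.$$
These two matrices are $\mathcal F_{t_k}$-measurable, and $|Y^0|=O(\sqrt{k\gamma})$ and $|M|+|M^{-1}|=O(1)$.

Put $\tilde q(\xi)=q(Y^0+\xi M)$. Inverting the substitution gives $\|q\|=O((k\gamma)^{d/2}\|\tilde q\|)$. By Theorem 15 and the Borel–Cantelli lemma, eventually $|\tilde q(\xi)|\ge k^{-3d}\|\tilde q\|$ for all $q\in\mathcal Q_k$. Finally,
$$|q(Y)-\tilde q(\xi)|=O(k^dT^{-1/7}\|\tilde q\|),$$
which is negligible in comparison. ∎

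A first consequence is that the estimate of $B$ cannot lose rank quickly.

**Lemma 11.** *If $\hat B_0$ has rank $m$, then $|B_kz|\ge e^{-O(k\log k)}$ for all unit vectors $z$.*

*Proof.* All the determinants $\det(B_k^\top B_k)$ are positive, by the observation after Assumption 1. By (8), $\det(B_{k+1}^\top B_{k+1})$ is a polynomial in $Y_k$ of degree at most $2m$, with constant term $\det(B_k^\top B_k)$. Lemma 10 bounds the ratio of consecutive determinants from below by $(k\gamma_k)^{-8m}$. We have $\prod_{j<k}\gamma_j=e^{O(k)}$, and the $B_k$ are bounded. The claim follows. ∎

### 3.4. Growth of the Information

One more ingredient is needed. The estimation errors of $A+BK$ and of $B$ are driven by the same noise, so their effects on the gain could cancel. The following lemma, proved in Appendix B, rules this out for $n\ge2$.

**Lemma 12.** *Let $n\ge2$, let $F$ be stable and invertible, and let $\Pi\succ0$. Put $H=\Pi F$ and define $\mathcal T$ as in Section 2. If $b,c\in\mathbb R^n$ satisfy*
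$$(Xc)^\top H+b^\top\mathcal T(X)=0\qquad\text{for all }X\in\mathbb R^{n\times n},$$
*then $b=c=0$.*

**Theorem 13.** *Suppose that $n\ge2$, that $\hat B_0$ has rank $m$, and that $A$ is invertible. Almost surely on $\Omega_0$, for all large $k$,*
$$|P_k|\le2^{-k/2}\exp(2k^{3/4}).$$

*Proof.* Let $P_l^u$ be the lower right $m\times m$ block of $P_l$. For every $l$, let $p_l$ be the largest eigenvalue of $G(\theta_l)^{-1}P_l^u$, and let $z_l$ be a measurably chosen unit eigenvector for it.

In epoch $j$, we apply Lemma 10 with $d=2$ to the following polynomials:

- the first entry of $YC_j\binom0{z_l}$, for each $l\le j$;
- the $n$ entries of the second-order Taylor polynomial at $Y=0$ of
$$Y\mapsto z_j^\top G(\theta_j)\big(\mathcal K(\theta_j+T_j^{-1/2}YC_j)-K_j\big).\tag{10}$$

*Step 1: a block of epochs in which little is learned.* Fix a large $k$ and let $r=\lceil k^{1/3}\rceil$. The sequence $\log\det V_j$ is increasing, and it is $O(k)$ for $j\le k$. The interval $[k-k^{3/4},k]$ contains at least $k^{5/12}/2$ disjoint blocks of length $r$. So there is an $l\ge k-k^{3/4}$ with $l+r\le k$ and
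$$\log\det V_{l+r}-\log\det V_l=O(k^{7/12}).$$

Put $T=T_l$ and $\mathcal B=\{l,\dots,l+r-1\}$. Write $\alpha\lesssim\beta$ for $\alpha\le e^{O(k^{7/12})}\beta$. Powers of $k$ and the factor $2^r$ are $\lesssim1$. For $j\in\mathcal B$ we have
$$V_l\preceq V_{j+1}\preceq e^{O(k^{7/12})}V_l.$$
Together with Lemma 9(a), this gives
$$\gamma_j\lesssim1,\qquad |\Gamma_j|\le|\Phi_j^\top P_l\Phi_j|\lesssim T^{-1}.\tag{11}$$

Write $\delta\theta_j=\theta_j-\theta_l$, define $\delta B_j$ and $\delta K_j$ in the same way, and put $\delta F_j=\delta\theta_j\Phi_l$. By Lemma 9(b), $|\delta\theta_jV_l^{1/2}|\lesssim1$. Hence (11) gives $|\delta\theta_j\Phi_i|\lesssim T^{-1/2}$ for $i,j\in\mathcal B$. In particular,
$$|\delta F_j|\lesssim T^{-1/2},\qquad |\delta B_j\,\delta K_j|=|\delta\theta_j(\Phi_j-\Phi_l)|\lesssim T^{-1/2}.$$

All the $\theta_j$ lie in a small ball around $\hat\theta_\infty$. On this ball, $\mathcal K$, $H$ and $H^{-1}$ have bounded derivatives up to order three, by Lemma 9(c). Let $G$, $H$, $\Pi$ and $\mathcal T$ without an argument refer to $\theta_l$. Since $|\delta\theta_j|=O(|\delta F_j|+|\delta B_j|)$, formula (4) yields
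$$\delta B_j\,\delta K_j\,H^{-1}=-\delta B_jG^{-1}\delta B_j^\top+O(|\delta F_j|+|\delta B_j|^3).$$
As $\delta B_j=o(1)$, it follows that $|\delta B_j|^2\lesssim T^{-1/2}$. Therefore
$$|\delta F_j|+|\delta\theta_j|^2\lesssim T^{-1/2},\qquad j\in\mathcal B.\tag{12}$$

*Step 2: a change in the estimate changes the gain.* Put $z=z_l$, $p=p_l$, $v=Gz$ and $b=B_lz$. Then $P_l^uz=pv$. By the second identity in (3), every $\theta'=[A'\ B']$ in the ball satisfies
$$v^\top\mathcal K(\theta')=-\big((B'-B_l)z\big)^\top H(\theta')+b^\top\Psi(\theta'),\tag{13}$$
where $\Psi(\theta')=\Pi B_l\mathcal K(\theta')-H(\theta')$.

By (4), the derivative of $\Psi$ at $\theta_l$ is $-\mathcal T(\delta F)$. So (12) gives $|\Psi(\theta_j)-\Psi(\theta_l)|\lesssim T^{-1/2}$. Since $H(\theta_j)^{-1}$ is bounded, (13) implies
$$|\delta B_jz|\lesssim|v^\top\delta K_j|+|b|T^{-1/2},\qquad j\in\mathcal B.\tag{14}$$

*Step 3: the gain fluctuates.* Let $q$ be the Taylor polynomial of (10) for $j=l$, and put $c=C_l\binom0z$. By (4) and $C_l\Phi_l=I$, the linear part of $q$ is
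$$Y\mapsto-T^{-1/2}\big((Yc)^\top H+b^\top\mathcal T(Y)\big).$$
By Lemma 12, the linear map sending $(b,c)$ to the expression in brackets is injective at $\hat\theta_\infty$. By continuity, it is uniformly bounded below near $\hat\theta_\infty$. Thus $q$ has a coefficient of size at least a constant times $T^{-1/2}|b|$. Lemma 10 and (11) give
$$|q(Y_l)|\gtrsim T^{-1/2}|b|.$$

Now expand $H$ to first order and $\Psi$ to second order in (13). This shows that
$$|v^\top\delta K_{l+1}-q(Y_l)|=O\big(|\delta B_{l+1}z|\,|\delta\theta_{l+1}|^2+|b|\,|\delta\theta_{l+1}|^3\big).$$
By (12) and (14), the right side is $\lesssim T^{-1/2}|v^\top\delta K_{l+1}|+T^{-3/4}|b|$. Hence
$$|v^\top\delta K_{l+1}|\gtrsim T^{-1/2}|b|.\tag{15}$$

*Step 4: a change in the gain changes the estimate.* Put $e=\binom0z$ and
$$\kappa_j=\max_{l\le i\le j}|v^\top\delta K_i|,\qquad \eta_j=\max_{l\le i\le j}|\delta B_iz|.$$
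Let $l\le j\le l+r-2$. For $l\le i\le j$, (8), Lemma 10 and (11) give
$$|(B_{i+1}-B_i)z|\gtrsim T^{-1/2}|C_ie|\gtrsim T^{1/2}|\Phi_i^\top P_ie|.$$
The Woodbury identity gives $P_i-P_{i+1}\preceq P_i\Phi_iX_i\Phi_i^\top P_i$. Summing over $i$, we obtain
$$e^\top(P_l-P_{j+1})e\lesssim\eta_{j+1}^2.$$

For a bound in the other direction, let $Z=P_l^{1/2}(V_{j+1}-V_l)P_l^{1/2}$. Then $|Z|\lesssim1$, and
$$P_l-P_{j+1}=P_l^{1/2}Z(I+Z)^{-1}P_l^{1/2}\succeq\frac{P_l(V_{j+1}-V_l)P_l}{1+|Z|}.$$
By Lemma 9(a), it follows that
$$e^\top(P_l-P_{j+1})e\gtrsim T\sum_{i=l}^j|\Phi_i^\top P_le|^2.$$
Moreover, $(\Phi_i-\Phi_l)^\top P_le=\delta K_i^\top P_l^uz=p\,\delta K_i^\top v$. Combining these facts,
$$\eta_{j+1}\gtrsim T^{1/2}p\,\kappa_j.\tag{16}$$

*Step 5: amplification.* By (14) and (15), $\eta_{j+1}\lesssim\kappa_{j+1}$. So (16) gives
$$\kappa_{j+1}\gtrsim T^{1/2}p\,\kappa_j,\qquad l+1\le j\le l+r-2.$$
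Suppose $T^{1/2}p\ge\exp(k^{3/4})$. For large $k$, each step then multiplies $\kappa_j$ by at least $\exp(k^{3/4}/2)$. By (15) and Lemma 11, $\kappa_{l+1}\ge e^{-O(k\log k)}$. Consequently
$$\log\kappa_{l+r-1}\ge\tfrac12(r-2)k^{3/4}-O(k\log k).$$
The right side is of order $k^{13/12}$, whereas the gains are bounded. This is a contradiction for large $k$.

Therefore $|P_l^u|=O(p)=O(T^{-1/2}\exp(k^{3/4}))$. The square matrix $[\Phi_l\ \binom0I]$ has a bounded inverse, so $|P_l|=O(|\Gamma_l|+|P_l^u|)$. The claim now follows from (11), $P_k\preceq P_l$ and $T\ge2^{k-k^{3/4}}$. ∎

*Proof of Theorem 3.* For almost every $\theta$, the matrix $A$ is invertible and, by Theorem 2, $\Omega_0$ has probability one. Theorems 13 and 16 give, for $t$ in epoch $k$,
$$|\hat\theta_t-\theta|^2=O(k|P_k|)=O\big(k\,2^{-k/2}e^{2k^{3/4}}\big).$$
This is the first assertion. Since $\mathcal K$ is smooth at $\theta$, the same bound holds for $|K_k-K_*|^2$.

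By Lemma 9(a), epoch $k$ contributes $O(k\,2^{k/2}e^{2k^{3/4}})$ to the first sum in (5). The last sum in (5) is a martingale whose conditional variances add up to $O(T)$, so it is $O(\sqrt T\log T)$. Summing over $k\le\log_2T$ proves the second assertion. ∎

## 4. A Rank-Deficient Initial Estimate

Without the rank condition, the controller can ignore an input direction forever. The following applies in particular to every initial estimate when $m>n$.

**Proposition 14.** *Let $R=I$ and $\Lambda_0=I$, and suppose that $\hat B_0z=0$ for some $z\ne0$. For almost every $\theta$, almost surely $\liminf_{T\to\infty}\mathrm{Reg}_T/T>0$.*

*Proof.* Put $e=\binom0z$, and suppose that $z^\top u_s=0$ for all $s<t$. By (2), $\Lambda_te=e$ and
$$\hat\theta_te=\hat\theta_t\Lambda_te=\hat\theta_0e=0.$$
The same holds for all earlier estimates, so (3) gives $z^\top u_t=0$. By induction, $z^\top u_t=0$ for all $t$.

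For almost every $\theta$, we have $Bz\ne0$ and $A$ is invertible. Then (3) shows that $A+BK_*$ is invertible, and that
$$z^\top K_*=-(Bz)^\top\Pi_*(A+BK_*)\ne0.$$
The first sum in (5) is at least a constant times $\sum_{t<T}(z^\top K_*x_t)^2$. By Theorem 2 and Lemma 9(a), this grows linearly in $T$, while the remaining terms in (5) are $o(T)$. ∎

## References

[1] Y. Abbasi-Yadkori, D. Pál and Cs. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.

[2] Y. Abbasi-Yadkori and Cs. Szepesvári. Regret bounds for the adaptive control of linear quadratic systems. *COLT*, 2011.

[3] H. Bastani, M. Bayati and K. Khosravi. Mostly exploration-free algorithms for contextual bandits. *Management Sci.* 67, 2021.

[4] A. Becker, P. R. Kumar and C.-Z. Wei. Adaptive control with the stochastic approximation algorithm: geometry and convergence. *IEEE Trans. Automat. Control* 30, 1985.

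[5] M. C. Campi and P. R. Kumar. Adaptive linear quadratic Gaussian control: the cost-biased approach revisited. *SIAM J. Control Optim.* 36, 1998.

[6] A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8, 2001.

[7] A. Cassel, A. Cohen and T. Koren. Logarithmic regret for learning linear quadratic regulators efficiently. *ICML*, 2020.

[8] M. K. S. Faradonbeh, A. Tewari and G. Michailidis. Input perturbations for adaptive control and learning. *Automatica* 117, 2020.

[9] L. Guo. Self-convergence of weighted least-squares with applications to stochastic adaptive control. *IEEE Trans. Automat. Control* 41, 1996.

[10] T. Kargin, S. Lale, K. Azizzadenesheli, A. Anandkumar and B. Hassibi. Thompson sampling achieves $\tilde O(\sqrt T)$ regret in linear quadratic control. *COLT*, 2022.

[11] P. R. Kumar. Optimal adaptive control of linear-quadratic-Gaussian systems. *SIAM J. Control Optim.* 21, 1983.

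[12] P. R. Kumar. Convergence of adaptive control schemes using least-squares parameter estimates. *IEEE Trans. Automat. Control* 35, 1990.

[13] T. L. Lai and H. Robbins. Consistency and asymptotic efficiency of slope estimates in stochastic approximation schemes. *Z. Wahrsch. Verw. Gebiete* 56, 1981.

[14] T. L. Lai and C. Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10, 1982.

[15] P. Lancaster and L. Rodman. *Algebraic Riccati Equations*. Oxford University Press, 1995.

[16] Y. Lu and Y. Mo. Almost surely $\sqrt T$ regret bound for adaptive LQR. Preprint, 2023.

[17] H. Mania, S. Tu and B. Recht. Certainty equivalence is efficient for linear quadratic control. *NeurIPS*, 2019.

[18] K. Nassiri-Toussi and W. Ren. On the convergence of least squares estimates in white noise. *IEEE Trans. Automat. Control* 39, 1994.

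[19] J. W. Polderman. On the necessity of identifying the true parameter in adaptive LQ control. *Systems Control Lett.* 8, 1986.

[20] M. Simchowitz and D. J. Foster. Naive exploration is optimal for online LQR. *ICML*, 2020.

[21] J. Sternby. On consistency for the method of least squares using martingale theory. *IEEE Trans. Automat. Control* 22, 1977.

[22] M. Vihola. Can the adaptive Metropolis algorithm collapse without the covariance lower bound? *Electron. J. Probab.* 16, 2011 (arXiv, 2009).

## Appendix A. Two Inequalities

**Theorem 15.** *Let $\xi$ be standard Gaussian in $\mathbb R^N$, and let $q\ne0$ be a polynomial of degree at most $d$. For $\epsilon>0$,*
$$\mathbb P\big(|q(\xi)|\le\epsilon\|q\|\big)\le C_{d,N}\,\epsilon^{1/d}.$$
*Consequently, the probability that $\xi$ lies within distance $\epsilon$ of the zero set of $q$ tends to zero as $\epsilon\to0$, uniformly in $q$.*

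*Proof.* The first claim is the Carbery–Wright inequality [6], combined with the equivalence of norms on polynomials of bounded degree. For the second, note that $q/\|q\|$ is Lipschitz on each fixed ball, uniformly in $q$, and take the ball large. ∎

**Theorem 16** ([1, Theorem 1]; see also [14]). *Let $\varphi_t$ be adapted to a filtration, and let $\omega_{t+1}$ be an adapted standard Gaussian variable independent of the past up to time $t$. With probability at least $1-\delta$, for all $t$,*
$$\Big|\Lambda_t^{-1/2}\sum_{s<t}\varphi_s\omega_{s+1}\Big|^2\le\log\frac{\det\Lambda_t}{\det\Lambda_0}+2\log\frac1\delta.$$

## Appendix B. Proof of Lemma 12

Put $Z=\mathcal L(\Pi X)$. Then $\Pi X=Z-F^\top ZF$, so $Z$ ranges over all $n\times n$ matrices. Moreover,
$$\mathcal L(F^\top\Pi X+X^\top\Pi F)=F^\top Z+Z^\top F,$$
and hence $\mathcal T(X)=Z+Z^\top F^2$. After transposition, the hypothesis reads
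$$Z^\top b+F^\top Zc+(F^\top)^2Z(b-Fc)=0\qquad\text{for all }Z.$$
Take $Z=ay^\top$ and let $a$ vary. This gives
$$yb^\top=-(y^\top c)F^\top-\big(y^\top(b-Fc)\big)(F^\top)^2\qquad\text{for all }y\in\mathbb R^n.\tag{17}$$

The matrices $yb^\top$ are thus polynomials in $F^\top$, so they commute with one another. Since $n\ge2$, there is a non-zero $y$ orthogonal to $b$. Then
$$|b|^2yb^\top=(yb^\top)(bb^\top)=(bb^\top)(yb^\top)=0,$$
so $b=0$.

Now take $y=c$ in (17) and cancel $F^\top$, which gives $|c|^2I=(c^\top Fc)F^\top$. If $c\ne0$, then $F=\alpha I$ with $\alpha^2=1$, contradicting the stability of $F$. Hence $c=0$. ∎
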